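# A short proof that the ODE/IM correspondence is complete at the free-fermion point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masoero and Ruzza proved that every admissible solution of the quantum KdV QQ system at $c=-2$ comes from a monster potential, obtained from the radial harmonic oscillator by a Crum–Darboux transformation. We give a short proof. We take one seed function for each Bethe root that has to be removed or inserted. These seeds are permuted by $x\mapsto ix$, up to constants, so the symmetry of the potential is immediate. Its polynomial structure and its spectral determinants are read off from one block-triangular determinant. No theory of Laguerre Wronskians is used.

## 1. The theorem

Write $\mathbb N=\{0,1,2,\dots\}$ and $\partial=d/dx$. As in the definition of completeness in [MR, §6.1], fix $\beta\in\mathbb C\setminus\mathbb Z$. Integer $\beta$ is discussed in §6.3. For $k\in\mathbb Z$ put
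$$
e_k^\pm=4k+2\pm2\beta,\qquad\text{so that}\qquad -e_k^\pm=e^\mp_{-1-k}. \tag{1}
$$
The numbers $e_k^\pm$ are pairwise distinct.

**The ODE side.** Let
$$
H=-\partial^2+x^2+\frac{\beta^2-\frac14}{x^2},\qquad H_P=H-2(\log P)''.
$$
A monic polynomial $P$ of degree $4n$ is a *BLZ polynomial of level $n$* if:

- $P(0)\ne0$ and $P(ix)=P(x)$;
- for every $E\in\mathbb C$, all solutions of $H_P\psi=E\psi$ have trivial monodromy around the roots of $P$.

The potential of $H_P$ is then called a *monster potential*. By standard ODE theory there are unique solutions, entire in $E$, with
$$
\chi^P_\pm=x^{\frac12\pm\beta}\,(1+c_1^\pm x^2+c_2^\pm x^4+\cdots)\quad(x\to0),\qquad
\varphi^P\sim x^{\frac{E-1}2}e^{-x^2/2}\quad(x\to+\infty).
$$
The *spectral determinants* are $D^P_\pm(E)=\frac12\operatorname{Wr}(\varphi^P,\chi^P_\pm)$, where $\operatorname{Wr}$ is the Wronskian in $x$. Since $\operatorname{Wr}(\chi_-^P,\chi_+^P)=2\beta$, they are characterized by
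$$
\beta\,\varphi^P=D_+^P\,\chi_-^P-D_-^P\,\chi_+^P. \tag{2}
$$
We omit the superscript when $P=1$.

**The IM side.** Let $q=e^{i\pi\beta/2}$. The *QQ system* for a pair of entire functions is
$$
q\,Q_+(iE)\,Q_-(-iE)-q^{-1}Q_+(-iE)\,Q_-(iE)=i\,e^{\pi E/4}. \tag{3}
$$
A solution is *equivalent* to $\big(e^{u(E)}Q_+(E),\,e^{-u(-E)}Q_-(E)\big)$ for every entire $u$. Its *Bethe numbers* are the sets
$$
M_\pm=\{k\in\mathbb Z: Q_\pm(e_k^\pm)=0\}.
$$
The solution is *admissible* if at least one of these two sets can be listed as $n_0<n_1<\cdots$ with $n_k=k$ for large $k$. Such a set is obtained from $\mathbb N$ by deleting finitely many elements and adding equally many negative integers. So it is uniquely of the form
$$
M(A,B)=(\mathbb N\setminus A)\cup\{-1-b:b\in B\},\qquad A,B\subset\mathbb N,\quad |A|=|B|<\infty .
$$

**The construction.** Let $\ell_n^\pm$ be the monic Laguerre polynomial of degree $n$ and parameter $\pm\beta$. Put
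$$
f_n^\pm=x^{\frac12\pm\beta}e^{-x^2/2}\,\ell_n^\pm(x^2),\qquad
g_n^\pm=x^{\frac12\pm\beta}e^{x^2/2}\,\ell_n^\pm(-x^2).
$$
For $A,B\subset\mathbb N$ with $|A|=|B|=d$, let $W_{A,B}$ be the Wronskian of the $4d$ *seeds*
$$
f_a^+,\ g_a^+\quad(a\in A),\qquad f_b^-,\ g_b^-\quad(b\in B). \tag{4}
$$
The empty Wronskian is $1$. Below, $a$ always runs over $A$ and $b$ over $B$.

> **Theorem.** Let $\beta\in\mathbb C\setminus\mathbb Z$.
>
> **(a)** $W_{A,B}$ is a nonzero constant multiple of a BLZ polynomial $P=P_{A,B}$ of level $d+\sum a+\sum b$.
>
> **(b)** Its spectral determinants are
> $$
> D_+^P=\frac{\Gamma(1+\beta)}{\Gamma\big(\frac{2+2\beta-E}4\big)}\,\frac{\prod_b(E+e_b^-)}{\prod_a(E-e_a^+)},\qquad
> D_-^P=\frac{\Gamma(1-\beta)}{\Gamma\big(\frac{2-2\beta-E}4\big)}\,\frac{\prod_a(E+e_a^+)}{\prod_b(E-e_b^-)}.
> $$
>
> **(c)** The pair $(D_+^P,\beta^{-1}D_-^P)$ solves (3), with Bethe numbers $M_+=M(A,B)$ and $M_-=M(B,A)$. Every admissible solution of (3) is equivalent to this pair for exactly one $(A,B)$.

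Thus every admissible solution comes from a monster potential that is a Crum–Darboux transform of $H$. This is the completeness theorem [MR, Theorem 6.8], together with the classification in [MR, Proposition 6.7]. The pairs $(A,B)$ are the Frobenius coordinates of partitions $\lambda$. The level is $|\lambda|$, and exchanging $A$ and $B$ conjugates $\lambda$.

The constant $\beta^{-1}$ in (c) is omitted in [MR], but it is needed already for $P=1$, as (6) and (9) below show. It amounts to rescaling $\chi_-^P$ and changes no zeros.

## 2. Previous work and what is new

The correspondence originates with Dorey and Tateo [DT]. Bazhanov, Lukyanov and Zamolodchikov introduced the monster potentials and raised the completeness question in [BLZ2]. The labelling of Bethe numbers by two finite sets is in [BLZ2, Appendix A], and the $Q$-eigenvalues at $c=-2$ were found in [BLZ1, §4]. Conti and Masoero [CM1, CM2] treated potentials growing like $x^{2\alpha}$, for $\alpha>1$ and large momentum, subject to a technical hypothesis.

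The case considered here, $\alpha=1$, was settled by Masoero and Ruzza [MR], and theirs is the only proof I know. The recent preprint [J], of which I have seen only an excerpt, addresses the converse question. Its Theorem 2.1 states that every BLZ polynomial is a Laguerre Wronskian. That result is not used here.

The proof in [MR] uses only the decaying seeds $f_n^\pm$. This choice hides the symmetry $x\mapsto ix$, and the proof rests on three theorems about Laguerre Wronskians:

1. A structure theorem with a formula for the constant term, proved by Cauchy–Binet expansion and binomial determinants (Theorem 2.2).
2. Invariance under shifts of the index sets (Theorem 2.5).
3. A symmetry under conjugation of partitions (Theorem 3.1). Its proof uses the first two theorems, a matrix identity derived from ${}_0F_1$ generating functions, and complementary minors.

It then follows the normalizations through a chain of Darboux steps, each of which shifts the momentum and the energy. The QQ relation is derived separately from rotated solutions.

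**What is new is a proof that needs none of these steps.** It rests on two properties of the seeds (4). They are *symmetric* under $x\mapsto ix$, which removes the need for items 2 and 3. They are also *balanced*: at each of $0$ and $\infty$, half of them have one asymptotic behaviour and half have the other. So neither momentum nor energy is shifted, and one short lemma (§4) replaces both item 1 and the computation of normalizations.

The ingredients have precedents. The four families of seeds and their symmetries are standard in the theory of exceptional Laguerre polynomials [BK, GGM]. Those papers prove equivalences between different sets of seeds, which we do not use. Reducing a Wronskian by means of the differential equation is a classical device; see for example [OS]. Vandermonde asymptotics are used to transform Jost functions in [SS]. The new point is their combination with the symmetric, balanced choice (4).

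## 3. Two classical facts

Say that a nonzero function $h$ has *energy* $\varepsilon$ if $Hh=\varepsilon h$. Such functions are holomorphic on the universal cover of $\mathbb C^*$.

**The oscillator.** With $s_\pm=(2\pm2\beta-E)/4$, the solutions for $P=1$ are Kummer functions:
$$
\chi_\pm=x^{\frac12\pm\beta}e^{-x^2/2}\,{}_1F_1(s_\pm;1\pm\beta;x^2),\qquad
\varphi=x^{\frac12+\beta}e^{-x^2/2}\,U(s_+,1+\beta,x^2).
$$
In particular $\varphi'/\varphi\sim-x$ as $x\to+\infty$. Kummer's connection formula [DLMF, 13.2.42] is exactly (2) with
$$
D_\pm(E)=\Gamma(1\pm\beta)/\Gamma(s_\pm). \tag{5}
$$
The zeros of $D_\pm$ are simple and lie at $e_k^\pm$, $k\in\mathbb N$. Euler's reflection formula gives
$$
D_+(E)\,D_-(-E)=\beta\,\frac{\cos\frac\pi4(E-2\beta)}{\sin\pi\beta}. \tag{6}
$$

The function $f_n^\pm$ is the multiple of $\chi_\pm(x,e_n^\pm)$ by
$$
\ell_n^\pm(0)=(-1)^n(1\pm\beta)(2\pm\beta)\cdots(n\pm\beta)\neq0 .
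$$
So it has energy $e_n^\pm$. The substitution $x\mapsto ix$ turns $H$ into $-H$, and it exchanges $f_n^\pm$ and $g_n^\pm$ up to nonzero constants. Hence $g_n^\pm$ has energy $-e_n^\pm$.

**Crum's theorem** [C]. Let $h_1,\dots,h_N$ have distinct energies. They are linearly independent, so $W=\operatorname{Wr}(h_1,\dots,h_N)\not\equiv0$. Their *Crum operator*
$$
L\psi=\frac{\operatorname{Wr}(h_1,\dots,h_N,\psi)}{W},\qquad L=\partial^N-\frac{W'}{W}\,\partial^{N-1}+\cdots,
$$
has kernel spanned by the $h_j$, and
$$
LH=\big(H-2(\log W)''\big)L. \tag{7}
$$
Indeed, $LH-HL$ equals $-2(\log W)''\partial^N$ plus terms of lower order. So the difference of the two sides of (7) has order less than $N$. It kills the $N$ functions $h_j$, and is therefore zero.

## 4. Balanced Wronskians

Consider either the limit $x\to0^+$ with $w=x$, or the limit $x\to+\infty$ with $w=1/x$. Call $\lim w\,h'/h$ the *type* of $h$.

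**Lemma.** *Let $h_1,\dots,h_{2n}$ have distinct energies $\varepsilon_j$, Wronskian $W$ and Crum operator $L$. Suppose that $h_1,\dots,h_n$ have type $\sigma$ and the others have type $\tau\ne\sigma$. Then*
$$
W\sim C\,w^{-n}\,h_1\cdots h_{2n}\qquad\text{with a constant } C\ne0.
$$
*If $\psi$ has energy $E$ and type $\sigma$, then*
$$
\frac{L\psi}{\psi}\longrightarrow\prod_{j=1}^n(\varepsilon_j-E).
$$
*Moreover, $L\psi/\psi$ is a rational expression in $w\psi'/\psi$ and the $wh_j'/h_j$, with coefficients independent of $x$.*

*Proof.* The operators $(-H)^k$ and $(\partial-\sigma/w)(-H)^k$ are monic of orders $2k$ and $2k+1$. By row operations, we may use them in a Wronskian in place of $\partial^{2k}$ and $\partial^{2k+1}$. The column of a function $h$ of energy $\varepsilon$ becomes
$$
h\cdot\big(1,\ \ t/w,\ \ -\varepsilon,\ \ -\varepsilon\,t/w,\ \ \varepsilon^2,\ \ \varepsilon^2\,t/w,\ \dots\big)^{\mathsf T},\qquad t=w\,h'/h-\sigma .
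$$
Do this in $W$ and in $\operatorname{Wr}(h_1,\dots,h_{2n},\psi)$. In both, take the factor $h$ out of each column, and the factor $1/w$ out of each of the $n$ rows containing $t$. This proves the last assertion.

Now $t\to0$ in the columns of type $\sigma$, and $t\to\tau-\sigma$ in the others. Put the rows without $t$ first, and the columns of type $\sigma$ first. Each of the two matrices then tends to one of the form
$$
\begin{pmatrix}V_\sigma&*\\0&(\tau-\sigma)V_\tau\end{pmatrix},
$$
where $V_\sigma$ and $V_\tau$ are the Vandermonde matrices in the numbers $-\varepsilon$ of each type. For $W$ this gives
$$
C=\pm(\tau-\sigma)^n\det V_\sigma\det V_\tau\ne0 .
$$
In the larger determinant, the extra row and the extra column have each moved $n$ places, so the sign is the same. The only change is that $V_\sigma$ gains the last node $-E$. This multiplies its determinant by $\prod_{j\le n}(\varepsilon_j-E)$. ∎

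## 5. Proof of the theorem

Let $W=W_{A,B}$, and let $L$ be the Crum operator of the seeds (4). Their energies and types are as follows.

| seed | energy | type at $0$ | type at $+\infty$ |
|---|---|---|---|
| $f_a^+$ | $e_a^+$ | $\frac12+\beta$ | $-1$ |
| $g_a^+$ | $-e_a^+$ | $\frac12+\beta$ | $+1$ |
| $f_b^-$ | $e_b^-$ | $\frac12-\beta$ | $-1$ |
| $g_b^-$ | $-e_b^-$ | $\frac12-\beta$ | $+1$ |

By (1) the energies are distinct. So the Lemma applies at both ends, with $n=2d$.

**Proof of (a).** Every derivative of a seed is its prefactor (the power of $x$ times the Gaussian) times a Laurent polynomial. The $4d$ prefactors multiply to $x^{2d}$, so $W$ is a Laurent polynomial. The product of the seeds is
$$
\Pi=x^{2d}\prod_a\ell_a^+(x^2)\,\ell_a^+(-x^2)\,\prod_b\ell_b^-(x^2)\,\ell_b^-(-x^2).
$$
By the Lemma, $W\sim C_0\,x^{-2d}\,\Pi$ at $0$ and $W\sim C_\infty\,x^{2d}\,\Pi$ at $+\infty$, with $C_0,C_\infty\ne0$. Hence $W$ is a polynomial of degree $4(d+\sum a+\sum b)$ with $W(0)\ne0$. Let $P$ be its monic multiple.

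The substitution $x\mapsto ix$ permutes the seeds up to constants, so $W(ix)=c\,W(x)$ for a constant $c$. Setting $x=0$ gives $c=1$.

If $E$ is not the energy of a seed, then $L$ is injective on the two-dimensional space $\ker(H-E)$. By (7), every solution of $H_P\psi=E\psi$ is then in its image, and so is meromorphic at the roots of $P$. The monodromy matrix around a root depends continuously on $E$, so it is the identity for all $E$. Thus $P$ is a BLZ polynomial.

**Proof of (b).** The solutions $\chi_\pm$ have type $\frac12\pm\beta$ at $0$, and $\varphi$ has type $-1$ at $+\infty$. The quotients $L\chi_\pm/\chi_\pm$ are even and meromorphic near $0$, by the last assertion of the Lemma. So (7) and the Lemma give
$$
\begin{aligned}
L\chi_+&=\prod_a(E-e_a^+)(E+e_a^+)\cdot\chi_+^P,\\
L\chi_-&=\prod_b(E-e_b^-)(E+e_b^-)\cdot\chi_-^P,\\
L\varphi&=\prod_a(E-e_a^+)\prod_b(E-e_b^-)\cdot\varphi^P.
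\end{aligned} \tag{8}
$$
These hold first when $E$ is not the energy of a seed, and then for all $E$ by continuity. Apply $L$ to $\beta\varphi=D_+\chi_--D_-\chi_+$ and compare with (2). Together with (5), this gives (b).

**Proof of (c).** For entire $Q_\pm$ put $F(E)=Q_+(E)Q_-(-E)$. Replacing $E$ by $-iE$ and by $iE$ turns (3) into
$$
qF(E)-q^{-1}F(-E)=ie^{-i\pi E/4},\qquad qF(-E)-q^{-1}F(E)=ie^{i\pi E/4}.
$$
This linear system has determinant $q^2-q^{-2}=2i\sin\pi\beta\ne0$. Solving it shows that (3) is equivalent to
$$
Q_+(E)\,Q_-(-E)=\frac{\cos\frac\pi4(E-2\beta)}{\sin\pi\beta}. \tag{9}
$$

Since $|A|=|B|$, the rational factors in (b) cancel in $D_+^P(E)D_-^P(-E)$. By (6), the pair $(D_+^P,\beta^{-1}D_-^P)$ therefore satisfies (9). By (b) and (1), its Bethe numbers are $M(A,B)$ and $M(B,A)$. In particular, different pairs $(A,B)$ give inequivalent solutions.

Now let $(Q_+,Q_-)$ be any admissible solution. The zeros of the right side of (9) are simple and lie exactly at $e_k^+$, $k\in\mathbb Z$. So the zeros of $Q_+$ are simple and are the $e_k^+$ with $k\in M_+$. By (1) we also have
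$$
k\in M_+\iff-1-k\notin M_- .
$$
Thus $M_-=M(B,A)$ if and only if $M_+=M(A,B)$. Whichever set satisfies the admissibility condition, we get $M_+=M(A,B)$ for some $(A,B)$.

Take $P=P_{A,B}$. Then $Q_+$ and $D_+^P$ have the same zeros, all simple, so $Q_+=e^{u}D_+^P$ with $u$ entire. Both pairs satisfy (9), so
$$
Q_-(E)=e^{-u(-E)}\,\beta^{-1}D_-^P(E).
$$
This completes the proof of the theorem. ∎

## 6. Complements

Nothing in this section is needed for the theorem.

### 6.1. Level one

For $A=B=\{0\}$ the seeds are the four functions $x^{\frac12\pm\beta}e^{\pm x^2/2}$, with independent signs. Their Wronskian is a nonzero multiple of $P=x^4+1-\beta^2$, which gives the level-one potential of [BLZ2]. By (b), the zero $2\beta+2$ of $D_+$ is moved to $2\beta-2$.

### 6.2. The potentials are those of Masoero and Ruzza

Let $\lambda$ have Frobenius coordinates $(A\,|\,B)$, and let $r$ exceed all elements of $A\cup B$. Then
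$$
I=\{\lambda_i+r-i:1\le i\le r\}=\big(\{0,\dots,r-1\}\setminus(r-1-B)\big)\cup(r+A).
$$
Define $J$ in the same way from the conjugate partition $\lambda'$, that is, with $A$ and $B$ exchanged. Let $\widetilde W$ and $\widetilde L$ be the Wronskian and the Crum operator of the functions $f_i^+$ $(i\in I)$ and $f_j^-$ $(j\in J)$. The polynomial $\Phi^{(\beta)}_{\lambda,\lambda'}(x^2)$ of [MR] is the monic multiple of $e^{rx^2}\widetilde W$.

**Proposition.** $\Phi^{(\beta)}_{\lambda,\lambda'}(x^2)=P_{A,B}(x)$.

*Proof.* Let $K$ be the Crum operator of $f_0^+,f_0^-$, whose Wronskian is $-2\beta e^{-x^2}$. By (7) and the Lemma,
$$
K\chi_\pm(x,E)=(e_0^\pm-E)\,\chi_\pm(x,E-4).
$$
Together with (8), this shows that $LK^r$ kills $\chi_+(x,E)$ at the $r+2d$ energies
$$
e_k^+\ \ (0\le k<r),\qquad e^+_{r+a},\qquad e^-_{r-1-a}.
$$
Likewise it kills $\chi_-(x,E)$ at $e_k^-$ $(0\le k<r)$, $e^-_{r+b}$ and $e^+_{r-1-b}$. The operator
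$$
\widetilde L\,\prod_a(H-e^-_{r-1-a})\prod_b(H-e^+_{r-1-b})
$$
kills the same $2r+4d$ linearly independent functions. Both operators are monic of order $2r+4d$, so they are equal. Comparing subleading coefficients gives $W'/W-2rx=\widetilde W'/\widetilde W$. ∎

### 6.3. Integer momentum

For $\beta\in\mathbb Z$ the system (3) has no solutions, because the elimination leading to (9) gives $0=\cos\frac\pi4(E-2\beta)$. In [MR] these momenta are excluded from the definition of completeness and regarded as limits. Our construction also passes to the limit, because **the coefficients of $P_{A,B}$ are polynomials in $\beta$**.

Indeed, the coefficients of $W$ are polynomials in $\beta$. By the formula for $C$ in the Lemma, the leading one is a nonzero constant times $\prod_{a,b}(\beta+a-b)^2$. At $\beta=b-a$ the functions $f_a^+$ and $f_b^-$ are decaying solutions with the same energy. So they are proportional, and hence so are $g_a^+$ and $g_b^-$. If exactly $m$ pairs $(a,b)$ satisfy $b-a=\beta_0$, the Wronskian has $2m$ disjoint pairs of proportional columns at $\beta_0$, and vanishes there to order at least $2m$. Therefore the leading coefficient divides $W$.

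By continuity in $\beta$, the symmetry of $P_{A,B}$ and the trivial monodromy at its nonzero roots persist at integer $\beta$. So does the formula for $D_\pm^P$ in (b), provided $P(0)\neq0$ and $\pm\beta\ge0$. These are the conditions under which [MR, Theorem 5.12] computes that determinant.

## References

- **[BK]** N. Bonneux, A. B. J. Kuijlaars, *Exceptional Laguerre polynomials*, arXiv:1708.03106.
- **[BLZ1]** V. V. Bazhanov, S. L. Lukyanov, A. B. Zamolodchikov, *Integrable structure of conformal field theory II. Q-operator and DDV equation*, arXiv:hep-th/9604044.
- **[BLZ2]** V. V. Bazhanov, S. L. Lukyanov, A. B. Zamolodchikov, *Higher-level eigenvalues of Q-operators and Schrödinger equation*, Adv. Theor. Math. Phys. 7 (2003), 711–725; arXiv:hep-th/0307108.
- **[C]** M. M. Crum, *Associated Sturm–Liouville systems*, Quart. J. Math. Oxford (2) 6 (1955), 121–127.
- **[CM1]** R. Conti, D. Masoero, *Counting monster potentials*, arXiv:2009.14638.
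- **[CM2]** R. Conti, D. Masoero, *On solutions of the Bethe Ansatz for the Quantum KdV model*, arXiv:2112.14625.
- **[DLMF]** *NIST Digital Library of Mathematical Functions*, Chapter 13.
- **[DT]** P. Dorey, R. Tateo, *Anharmonic oscillators, the thermodynamic Bethe ansatz and nonlinear integral equations*, J. Phys. A 32 (1999), L419; arXiv:hep-th/9812211.
- **[GGM]** D. Gómez-Ullate, Y. Grandati, R. Milson, *Shape invariance and equivalence relations for pseudowronskians of Laguerre and Jacobi polynomials*, arXiv:1802.05460.
- **[J]** *Jordan blocks of quantum KdV from resonant BLZ polynomials at $c=-2$*, preprint, arXiv:2612.01968.
- **[MR]** D. Masoero, G. Ruzza, *ODE/IM Correspondence at the Free-Fermion Point. Laguerre Wronskians, Shifted Symmetric Functions, and Quantum KdV*, arXiv:2605.24563.
- **[OS]** S. Odake, R. Sasaki, *Simplified expressions of the multi-indexed Laguerre and Jacobi polynomials*, SIGMA 13 (2017), 020.
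- **[SS]** B. F. Samsonov, Fl. Stancu, *Phase equivalent chains of Darboux transformations in scattering theory*, arXiv:quant-ph/0204112.
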